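\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\overline M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\av}{av}

\title{Dynamical equivalence of ensembles for\\ multi-species zero-range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grosskinsky conjectured that a multi-species zero-range process on the infinite lattice, started from a homogeneous law, converges to the product measure selected by the equivalence of ensembles. We prove this for symmetric jumps, under a regularity condition on the rates, for any number of species, in every dimension and in all condensed phases. The initial law may be any ergodic law with a weak moment bound, and the convergence holds in specific relative entropy. For driven processes the conjecture is false: in a two-species example with heavy-tailed i.i.d.\ initial data, one species disappears locally although the stationary measures do not condense. If particles may jump in pairs, convergence fails even for initial data with Poisson tails. We construct such a process on $\Z^2$, with product equilibria, and an ergodic initial law from which two colours stay segregated forever in domains that grow faster than diffusively.
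\end{abstract}

\textbf{keywords.} zero-range process; approach to equilibrium; condensation; relative entropy

\section{Introduction}

In a zero-range process particles move on a lattice at rates determined by the contents of the site they leave \cite{spitzer}. With several species, and under a compatibility condition on the rates, there is a family $\nu_\mu$ of stationary product measures indexed by chemical potentials \cite{eh,gs}. This family may fail to cover all densities, in which case the excess mass forms a condensate \cite{evans,gss}. Grosskinsky \cite{g} identified the remaining background. The canonical measures of density $\rho$ converge to $\nu_{\M(\rho)}$, where $\M(\rho)$ maximizes $\rho\cdot\mu-p(\mu)$ and $p$ is the pressure.

That result concerns stationary measures. In \cite[Section 5.3]{g} it is conjectured that the dynamics makes the same selection: if the initial law $P$ on $\Z^d$ is homogeneous with density $\rho$, then the law $P_t$ at time $t$ satisfies
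\begin{equation}\label{conj}
P_t\to\nu_{\M(\rho)}\quad\text{weakly as }t\to\infty .
\end{equation}
Since mixtures evolve into mixtures, we take homogeneous to mean shift invariant and ergodic. Condensing processes are not attractive, so monotone couplings are not available. Mass escapes into ever larger piles, so the conservation laws do not determine the limit. With several species the escaping mass is a vector, and one has to show that the dynamics finds its correct direction.

Convergence from ergodic initial laws is known for symmetric exclusion \cite{liggett,bcp} and for one-dimensional asymmetric exclusion \cite{bm}, and loss of mass is known for attractive zero-range processes with random rates \cite{afgl}. These results use duality or monotonicity. For homogeneous condensing processes there are hydrodynamic limits for subcritical profiles \cite{stam,dsz}, a measure-valued description for one species \cite{ls}, and a heuristic theory of two-species coarsening \cite{gh}. The analogous question for deterministic mean-field equations is studied in \cite{bcp86,schlichting} and, for two components, in \cite{scholten}. We prove three results.
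\begin{itemize}
\item[1.] For symmetric jumps (\ref{conj}) holds at every density, for any number of species and in every dimension, under one regularity condition on the rates and a weak moment condition on $P$. Moreover, the specific relative entropy with respect to $\nu_{\M(\rho)}$ vanishes as time and volume diverge, in any order.
\end{itemize}
Thus the phase diagram of \cite{g} describes the long-time behaviour. As in the two-block estimate \cite{gpv}, small entropy production equalizes fugacities over diffusive distances. We show that it also does so at the rare sites that carry the condensate. For this we apply a Hardy inequality, obtained by the classical ground state transformation \cite{fitz}, in which the potential is generated by the particles themselves. It follows that the escaping mass is normal to the domain of $p$, which characterizes $\M(\rho)$.
\begin{itemize}
\item[2.] For driven processes (\ref{conj}) is false. It fails for two species on $\Z$, with i.i.d.\ initial data and without a condensation transition.
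\end{itemize}
In this example the initial law has finite density but infinite specific relative entropy. One might expect that finite entropy restores convergence for any conservative system with product equilibria. This is not the case.
\begin{itemize}
\item[3.] There is a zero-range process with pair jumps on $\Z^2$, with product equilibria and four conservation laws, and an ergodic initial law with Poisson tails, from which two colours remain segregated for all time on length scales of at least $t^{3/5}$.
\end{itemize}
Here small density waves in the initial state generate, by the second-order effect known as Stokes drift, an infinite sequence of shear flows. These coarsen the colour pattern before diffusion can erase it. The sequence resembles a time reversal of the self-similar mixing flows of \cite{aizenman,depauw}. In our case the flow cannot be prescribed, and has to be produced by an autonomous random system.

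Section 2 fixes the setting and Section 3 states the results, which are proved in Section 4. In Section 5 we check the regularity condition for the standard models and say what remains open.

\section{Preliminaries}

\subsection{Dynamics}
Let $\N=\{0,1,\dots\}$ and write $|k|=k_1+\dots+k_n$ for $k\in\N^n$. The letters $C,c$ denote positive constants that may change from line to line. A weight $w:\N^n\to(0,\infty)$ defines rates
\[
g_i(k)=w(k-e_i)/w(k)\ \text{ if }k_i\geq1,\qquad g_i(k)=0\ \text{ if }k_i=0 .
\]
We always assume
\begin{equation}\label{basic}
w(k)\leq C^{1+|k|}\quad\text{and}\quad g_i(k)\leq Ck_i .
\end{equation}
A particle of species $i$ jumps from $x$ to $y$ at rate $g_i(\eta(x))\,p_i(y-x)$, where $p_i$ is a probability on $\Z^d$ whose support is finite and generates the group $\Z^d$.

Let $P$ be a shift invariant law on $(\N^n)^{\Z^d}$ with density $\rho=\langle\eta(0)\rangle_P\in(0,\infty)^n$. Restrict $P$ to a cube of side $N$, identify the cube with the torus $\T_N=(\Z/N\Z)^d$, and apply a uniform random shift. We write $P_t^N$ for the law at time $t$ of the process on $\T_N$ started in this way, and $P_t$ for any weak limit point of $P^N_t$ as $N\to\infty$. Limit points exist because the density is conserved. For bounded rates $P_t$ is unique and is given by the usual graphical construction. Our results do not require uniqueness.

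\subsection{Grand-canonical measures}
Put $U=-\log w$ and $p(\mu)=\log\sum_kw(k)e^{\mu\cdot k}$. By (\ref{basic}), $\dom p=\{p<\infty\}$ is non-empty. For $\mu\in\dom p$ let $\nu_\mu$ be the product measure, on $\T_N$ or $\Z^d$, with marginal
\[
\nu^1_\mu(k)=e^{-U(k)+\mu\cdot k-p(\mu)},
\]
and let $R(\mu)\in(0,\infty]^n$ be its density. These measures are stationary \cite{eh,gs}. For $n=2$ the next lemma is contained in \cite{g}.

\begin{lemma}\label{max}
The function $\mu\mapsto\rho\cdot\mu-p(\mu)$ has a unique maximizer $\M(\rho)$. The background density $R_c(\rho)=R(\M(\rho))$ satisfies $R_c(\rho)\leq\rho$, with equality if $\dom p$ is open.
\end{lemma}
\begin{proof}
The function is upper semicontinuous, and strictly concave on $\dom p$. For an integer $K>|\rho|$ it is at most $\min_{k\in\{0,K\}^n}((\rho-k)\cdot\mu+U(k))$, which tends to $-\infty$ as $|\mu|\to\infty$. So it has a unique maximizer. One-sided derivatives at that point give the other statements.
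\end{proof}

\subsection{Entropy production}
Let $\delta_x^i$ be the configuration with one particle, of species $i$, at $x$. For a configuration $\xi$ on $\T_N$ define
\[
a^i_x(\xi)=P_t^N(\xi+\delta^i_x)\,g_i(\xi(x)+e_i),
\]
so that $\sum_\xi a_x^i(\xi)F(\xi)=\langle g_i(\eta(x))F(\eta-\delta_x^i)\rangle_{P^N_t}$. Set
\[
D_N(t)=N^{-d}\sum_{i,\xi,x,y}p_i(y-x)\Big(\sqrt{a^i_x(\xi)}-\sqrt{a^i_y(\xi)}\Big)^2 .
\]
We denote relative entropy by $H(\cdot|\cdot)$ and Shannon entropy by $\Ent$. The following bound is standard.

\begin{lemma}\label{prod}
Let $\mu\in\dom p$ and $h_N(t)=N^{-d}H(P_t^N|\nu_\mu)$. Then $h_N$ is non-increasing and
\[
\int_0^\infty D_N(t)\,dt\leq h_N(0)\leq\langle U(\eta(0))\rangle_P-\mu\cdot\rho+p(\mu).
\]
\end{lemma}
\begin{proof}
The chain splits into finite irreducible sectors. We have $(P_t^N/\nu_\mu)(\xi+\delta_x^i)=a_x^i(\xi)e^{-\mu_i}/\nu_\mu(\xi)$, and the kernels are doubly stochastic. Hence
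\[
-N^dh_N'(t)=\sum_{i,\xi,x,y}p_i(y-x)\big(a_x^i\log(a_x^i/a_y^i)-a_x^i+a_y^i\big).
\]
Now use $a\log(a/b)-a+b\geq(\sqrt a-\sqrt b)^2$. The bound on $h_N(0)$ is $\Ent(P^N_0)\geq0$.
\end{proof}

\section{Main Results}

\subsection{Dynamical equivalence of ensembles}
Our regularity condition is that for every $\epsilon>0$
\begin{equation}\label{euler}
U(k)\leq\sum_{i=1}^nk_i\log\big(g_i(k)+\epsilon\big)+\epsilon|k|\quad\text{for all but finitely many }k.
\end{equation}
Since $\log g_i$ is a discrete partial derivative of $U$, this is a one-sided asymptotic form of Euler's identity for homogeneous functions of degree one. It involves no monotonicity or convexity.

\begin{theorem}\label{main}
Assume (\ref{basic}) and (\ref{euler}), and let all $p_i$ be symmetric. Let $P$ be ergodic with density $\rho\in(0,\infty)^n$. If the rates are unbounded, assume also $\langle|\eta(0)|\log(1+|\eta(0)|)\rangle_P<\infty$. Then
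\[
N^{-d}H\big(P_t^N\,\big|\,\nu_{\M(\rho)}\big)\to0\quad\text{as }\min(N,t)\to\infty .
\]
\end{theorem}

\begin{corollary}\label{cor}
Under these assumptions (\ref{conj}) holds, in total variation on every finite set of sites. The mass in large piles satisfies
\[
\lim_{K\to\infty}\ \lim_{N,t\to\infty}\big\langle\eta(0)1_{\{|\eta(0)|>K\}}\big\rangle_{P_t^N}=\rho-R_c(\rho).
\]
\end{corollary}

\subsection{A driven counterexample}
Let $n=2$, $\alpha(k)=k\sqrt{\log(e+k)}$ and
\begin{equation}\label{trapw}
w(k)=\frac1{k_1!}\prod_{j=1}^{k_2}\Big(1+\frac{\alpha(k_1)}j\Big).
\end{equation}
Then $g_1(k)\leq k_1$, and $g_2(k)=k_2/(k_2+\alpha(k_1))$ for $k_2\geq1$. The pressure is infinite for $\mu_2\geq0$. For $\mu_2<0$,
\[
e^{p(\mu)}=\sum_{k_1}\frac{e^{\mu_1k_1}}{k_1!}(1-e^{\mu_2})^{-\alpha(k_1)-1}<\infty .
\]
So (\ref{basic}) holds, $\dom p$ is open, and $R_c(\rho)=\rho$ for all $\rho$.

\begin{theorem}\label{trap}
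Take the weight (\ref{trapw}), $d=1$, $p_1(\pm1)=1/2$ and $p_2(1)=1$. Under $P$ let $\eta_2\equiv1$, and let the $\eta_1(x)$ be i.i.d.\ with $P(\eta_1(0)=k)\propto k^{-2}(\log k)^{-5/4}$ for $k\geq2$. Then $\rho$ is finite, $P_t$ is unique, and
\[
\frac1t\int_0^tP_s\big(\eta_2(0)\geq1\big)\,ds\to0\quad\text{as }t\to\infty .
\]
In particular (\ref{conj}) fails.
\end{theorem}

\subsection{Permanent segregation}
Consider the following process on $\Z^2$. A site holds $k_a$ \emph{carriers} of type $a\in\{1,2,3\}$ and $|k|=k_1+k_2+k_3$ \emph{tokens}, of which $r$ are red and the others blue. Each carrier of type $a$ jumps by a unit vector $y$ at rate
\[
p_a(y)=1+v_a\cdot y/2,\qquad v_1=e_1,\quad v_2=e_2,\quad v_3=-e_1-e_2,
\]
and takes with it a uniformly chosen token from its site.

With $w(k,r)=\binom{|k|}r/(k_1!k_2!k_3!)$, each such jump has rate $p_a(y)$ times the ratio of the weights of the departure site after and before the jump. So this is a zero-range process in which two particles jump at once; see \cite{fgs} for multiple jumps of one species. On a torus it is irreducible once the totals of $k_1,k_2,k_3,r$ are fixed. In its grand-canonical measures the carrier numbers are independent Poisson variables and the tokens are coloured independently. We define $P_t^N$ and $P_t$ as before.

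\begin{theorem}\label{seg}
For every $\epsilon>0$ there is an ergodic law $P$ with the following properties. The carrier numbers are dominated by i.i.d.\ Poisson variables, both colours have density at least $1$, and for all $t\geq0$ and all $|y|\leq1+t^{3/5}$
\[
P_t\big(\text{there is a red token at }0\text{ and a blue token at }y\big)\leq\epsilon .
\]
\end{theorem}
Under the grand-canonical measure with the same densities, this probability is at least $(1-e^{-1})^2>1/3$. So for $\epsilon<1/3$ the laws $P_t$ do not approach that measure, even along a subsequence or after averaging in time.

\section{Proofs}

\subsection{Estimates on the diffusive scale}
We work under the assumptions of Theorem \ref{main}, and define $h_N$ with $\mu^*=\M(\rho)$. By (\ref{euler}),
\begin{equation}\label{crude}
U(k)\leq C+C\sum_ik_i\log(2+g_i(k)),
\end{equation}
so the bound in Lemma \ref{prod} is finite. Take any sequence of pairs $(N,t')$ with $\tau=\min(N,t')\to\infty$. Lemma \ref{prod} provides $t\in[\sqrt\tau,\tau]$ with $tD_N(t)\leq C/\log\tau$. With $\ell=\lceil t^{1/2}(\log\tau)^{1/4}\rceil$ we get
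\begin{equation}\label{scales}
1\ll\sqrt t\ll\ell\ll N,\qquad\ell^2D_N(t)\to0 .
\end{equation}
Since $h_N(t')\leq h_N(t)$ and the sequence is arbitrary, it suffices to prove $h_N(t)\to0$ along a subsequence. In Sections 4.1 and 4.2, limits, tightness and uniform integrability refer to this sequence unless stated otherwise.

Write $E$ for expectation under $P_t^N$. The size-biased law $E^i[\,\cdot\,]=\rho_i^{-1}E[\eta_i(0)\,\cdot\,]$ describes the configuration seen from a particle of species $i$. Let $\Lambda=\{1,\dots,\ell\}^d$, which does not contain the origin. Define the empirical fugacity $\phi$ by
\[
\phi_i(\eta)=\ell^{-d}\sum_{y\in\Lambda}g_i(\eta(y)).
\]

\begin{lemma}\label{dens}
The variables $\phi$ are uniformly integrable, and for bounded Lipschitz $\chi$
\begin{equation}\label{unbias}
E^i\chi(\phi)-E\chi(\phi)\to0 .
\end{equation}
There is a sequence $\delta\to0$ such that the event
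\[
\cG=\Big\{\sum_{y\in\Lambda}|\eta(y)|\leq2|\rho|\ell^d,\ \max_{y\in\Lambda}|\eta(y)|\leq\delta\ell^d\Big\}
\]
satisfies $E[1+|\eta(0)|;\cG^c]\to0$.
\end{lemma}
\begin{proof}
Label the particles, and at each jump choose uniformly among those of the relevant species at the site. Each particle then jumps at rate at most $C$ with centred increments, so its mean displacement at time $t$ is $O(\sqrt t)$. By translation invariance, the mean number of particles that lie in a given cube of side $b$ at exactly one of the times $0,t$ is $O(b^{d-1}\sqrt t)$. Fix $\theta>0$. By (\ref{scales}) and the $L^1$ ergodic theorem for $P$, the average of $\eta$ over a cube of side $b=\lceil\theta\ell\rceil$ tends to $\rho$ in $L^1$. For $\theta=1$ this and (\ref{basic}) give the uniform integrability.

For small $\theta$ cover $[0,3\ell]^d$ by $O(\theta^{-d})$ disjoint cubes of side $b$, including $B=[0,b)^d$. With probability tending to one, all their averages are within $\theta$ of $\rho$. On this event, for every $x\in B$, the shifted configuration $\tau_x\eta$ satisfies $|\phi(\tau_x\eta)-\phi(\eta)|\leq C\theta$, and it lies in $\cG$ with $\delta=C\theta^d$. For bounded $F$,
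\[
E[\eta_i(0)F(\eta)]=E\Big[b^{-d}\sum_{x\in B}\eta_i(x)F(\tau_x\eta)\Big].
\]
Apply this to $F=\chi(\phi)$ and $F=1_{\cG^c}$, pass to the limit, and let $\theta\to0$.
\end{proof}

Let $L_if(x)=\sum_yp_i(y)(f(x+y)-f(x))$. The kernel $q_i=(1-\ell^2L_i)^{-1}1_{\{0\}}$ is a symmetric probability on $\T_N$. Define
\[
Q_i(x,\eta)=1+\sum_yq_i(x-y)\eta_i(y),\qquad W_i(x,\eta)=\frac{1+\eta_i(x)}{Q_i(x,\eta)},
\]
and abbreviate $Q_i=Q_i(0,\eta)$. The next lemma compares the jump rate at the origin with the rates in $\Lambda$. It allows test functions that grow with the size of the pile at the origin.

\begin{lemma}\label{hardy}
We have $E^i[g_i(\eta(0))/Q_i]\leq C$. Uniformly over functions $F$ with $|F|\leq1+W_i(0,\cdot)$,
\begin{equation}\label{swap}
E\big[g_i(\eta(0))F(\eta-\delta^i_0)\big]-\ell^{-d}\sum_{y\in\Lambda}E\big[g_i(\eta(y))F(\eta-\delta^i_y)\big]\to0 .
\end{equation}
\end{lemma}
\begin{proof}
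Drop the index $i$ and put $\cE(f)=\frac12\sum_{x,y}p_i(y-x)(f(x)-f(y))^2$. Fix $\xi$ and write $Q=Q(\cdot,\xi)$. Then $W=1-\ell^2LQ/Q$, and
\[
\big(Q(x)-Q(y)\big)\Big(\frac{f(x)^2}{Q(x)}-\frac{f(y)^2}{Q(y)}\Big)\leq\big(f(x)-f(y)\big)^2 .
\]
Summation by parts gives the Hardy inequality
\begin{equation}\label{hi}
\sum_x\big(1+W(x,\xi)\big)f(x)^2\leq2\sum_xf(x)^2+\ell^2\cE(f).
\end{equation}
Let $\bar a_x=\ell^{-d}\sum_{y\in\Lambda}a_{x+y}$, and take $f(x)=\sqrt{a_x(\xi)}$ and $\bar f(x)=\sqrt{\bar a_x(\xi)}$. The triangle inequality in $\ell^2(\Lambda)$ gives $\cE(\bar f)\leq\cE(f)$ and
\[
\sum_x(f-\bar f)^2(x)\leq\ell^{-d}\sum_{y\in\Lambda}\sum_x\big(f(x)-f(x+y)\big)^2\leq C\ell^2\cE(f).
\]
In the last step we joined $0$ to $y$ by $O(\ell)$ jumps of $p_i$. Apply (\ref{hi}) to $f$ and to $f-\bar f$, sum over $\xi$ and use translation invariance:
\begin{align*}
&\sum_\xi\big(1+W(0,\xi)\big)\,a_0\leq2Eg(\eta(0))+\ell^2D_N(t)\leq C,\\
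&\sum_\xi\big(1+W(0,\xi)\big)\big(\sqrt{a_0}-\sqrt{\bar a_0}\big)^2\leq C\ell^2D_N(t)\to0 .
\end{align*}
The first line proves the first claim, since $W(0,\eta-\delta_0^i)\geq\eta_i(0)/Q_i$. By Cauchy--Schwarz the two lines give $\sum_\xi(1+W(0,\xi))|a_0-\bar a_0|\to0$, which is (\ref{swap}).
\end{proof}

\begin{lemma}\label{tight}
Under $E^i$ the variables $Q_i$ are tight, and the variables $\log(2+g_i(\eta(0)))$ are uniformly integrable.
\end{lemma}
\begin{proof}
Let $X,X'$ be distinct particles of species $i$. Their rates are at most $C$, the kernel $p_i$ is symmetric, and $L_iq_i\leq\ell^{-2}q_i$. Hence $e^{-2Cs/\ell^2}q_i(X_s-X'_s)$ is a supermartingale.

Start the process from the size-biased version of $P_0^N$. Let $K_0$ be the initial number of particles of species $i$ at the origin, and tag one of them. By translation invariance, the configuration seen from the tag at time $t$ has the law described by $E^i$. Let $Q^{(s)}$ be the value of $Q_i$ at the tag at time $s$. Summing over $X'$ and using $t\ll\ell^2$, we see that the conditional mean of $Q^{(t)}$ given the initial state is eventually at most $2Q^{(0)}$. The mean of $Q^{(0)}/K_0$ is at most $(1+\rho_i)/\rho_i$. So $Q^{(t)}/K_0$ has bounded mean. The law of $K_0$ does not depend on $N$, and tightness follows.

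For bounded rates the second claim is trivial. Otherwise $\log K_0$ is integrable by assumption, and
\[
\log(2+g_i)\leq\log K_0+\log\big(1+Q^{(t)}/K_0\big)+\log\big(2+g_i/Q^{(t)}\big).
\]
The last two terms have bounded exponential moments, by the above and Lemma \ref{hardy}.
\end{proof}

\begin{lemma}\label{balance}
Let $\chi\geq0$ be Lipschitz with compact support in $[0,\infty)^n$, and write $k=\eta(0)$. For bounded $f$,
\begin{equation}\label{bal1}
E\big[\chi(\phi)g_i(k)f(k-e_i)\big]=E\big[\chi(\phi)\phi_if(k)\big]+o(1).
\end{equation}
For $0\leq f(k)\leq1+k_i$, fixed $A$, and $\cA_i=\cG\cap\{Q_i\leq A\}$,
\begin{equation}\label{bal2}
E\big[\chi(\phi)g_i(k)f(k-e_i);\cA_i\big]\leq E\big[\chi(\phi)\phi_if(k)\big]+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Removing a particle at $0$ does not change $\phi$. If $y\in\Lambda$ and $\eta-\delta_y^i\in\cG$, then (\ref{basic}) gives
\begin{equation}\label{incr}
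|\phi(\eta)|\leq C,\qquad|\phi(\eta)-\phi(\eta-\delta^i_y)|\leq C(\delta+\ell^{-d}).
\end{equation}
For (\ref{bal1}) use (\ref{swap}) with $F=\chi(\phi)f(k)$. On $\cG$ apply (\ref{incr}), and note that $E[\phi_i;\cG^c]\to0$ by Lemma \ref{dens}.

For (\ref{bal2}) take $F=\chi(\phi)f(k)1_{\cA_i}$, which is at most $A\|\chi\|_\infty W_i(0,\cdot)$. Removing a particle preserves $\cA_i$, so the first term of (\ref{swap}) is at least the left side of (\ref{bal2}). By (\ref{incr}) and $Ef(k)\leq1+\rho_i$, the second term is at most the right side.
\end{proof}

\subsection{Proof of the dynamical equivalence of ensembles}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation $k=\eta(0)$.

\emph{Step 1: the escaping mass.} Pass to a subsequence along which $(\phi,k)$ converges in law, and let $\lambda$ be the limit law of $\phi$. By (\ref{bal1}), the limiting conditional law $\pi_\phi$ of $k$ satisfies $g_i(k+e_i)\pi_\phi(k+e_i)=\phi_i\pi_\phi(k)$. Hence $\pi_\phi(k)\propto w(k)\prod_i\phi_i^{k_i}$ for $\lambda$-a.e.\ $\phi$. Put $m(\phi)=\rho-\sum_kk\,\pi_\phi(k)$. By (\ref{unbias}), for bounded Lipschitz $\chi$,
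\begin{equation}\label{hidden}
\lim_{K\to\infty}\lim E\big[\chi(\phi)\,k;\,|k|>K\big]=\int\chi\,m\,d\lambda .
\end{equation}
In particular $m\geq0$.

\emph{Step 2: its energy.} Let $\chi$ be as in Lemma \ref{balance} and $\epsilon>0$. We claim that
\begin{equation}\label{energy}
\limsup_{K\to\infty}\limsup E\big[\chi(\phi)U(k);|k|>K\big]\leq\int\chi\sum_im_i\big(\epsilon+\log(\phi_i+\epsilon)\big)\,d\lambda .
\end{equation}
By (\ref{euler}) and (\ref{hidden}) it suffices to show that the same double upper limit of
\[
E\Big[\chi(\phi)\,k_i\log\frac{g_i(k)+\epsilon}{\phi_i+\epsilon};\ |k|>K\Big]
\]
is at most zero. The contribution of $\cA_i^c$ is at most $C_{\epsilon,\chi}E^i[\log(2+g_i);\cA_i^c]$. By Lemmas \ref{dens} and \ref{tight}, its upper limit tends to zero as $A\to\infty$. On $\cA_i$ bound the logarithm by $(g_i-\phi_i)/(\phi_i+\epsilon)$. Then use (\ref{bal2}) with $\chi/(\phi_i+\epsilon)$ in place of $\chi$ and $f(k)=(k_i+1)1_{\{|k|\geq K\}}$. Up to $o(1)$, the contribution of $\cA_i$ is at most
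\begin{align*}
&E\Big[\frac{\chi(\phi)\phi_i}{\phi_i+\epsilon}\Big((k_i+1)1_{\{|k|\geq K\}}-k_i1_{\{|k|>K\}\cap\cA_i}\Big)\Big]\\
&\qquad\leq\|\chi\|_\infty\Big(KP_t^N(|k|=K)+|\rho|/K+E[k_i;\cA_i^c]\Big).
\end{align*}
Take the limit along the sequence, then $A\to\infty$ and $K\to\infty$. The first term vanishes because the limit law of $k$ has finite mean, and the last by Lemmas \ref{dens} and \ref{tight}. This proves (\ref{energy}).

\emph{Step 3: the fugacity.} Every $\mu\in\dom p$ satisfies $U(k)\geq\mu\cdot k-p(\mu)$. So the left side of (\ref{energy}) is at least $\int\chi\,\mu\cdot m\,d\lambda$. Since $\chi$ is arbitrary, and countable dense sets of $\mu$ and $\epsilon$ suffice, $\lambda$-a.e.\ $\phi$ satisfies
\[
\mu\cdot m(\phi)\leq\sum_im_i(\phi)\big(\epsilon+\log(\phi_i+\epsilon)\big)\quad\text{for all }\mu\in\dom p,\ \epsilon>0 .
\]
If $\phi_i=0$, then $m_i=\rho_i>0$ and the right side tends to $-\infty$ as $\epsilon\to0$, which is impossible. So $\mu_\phi=(\log\phi_i)_i$ lies in $\dom p$, and $(\mu-\mu_\phi)\cdot(\rho-R(\mu_\phi))\leq0$ for all $\mu\in\dom p$. With Jensen's inequality,
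\[
p(\mu)-p(\mu_\phi)\geq(\mu-\mu_\phi)\cdot R(\mu_\phi)\geq(\mu-\mu_\phi)\cdot\rho .
\]
Thus $\mu_\phi=\mu^*$ by Lemma \ref{max}. By Lemma \ref{dens}, $\phi$ converges to $\phi^*=(e^{\mu_i^*})_i$ in $L^1$, and in probability under each $E^i$.

\emph{Step 4: the entropy.} We have
\begin{equation}\label{split}
h_N(t)=\big(EU(k)-\mu^*\cdot\rho+p(\mu^*)\big)-N^{-d}\Ent(P_t^N).
\end{equation}
Write $\nu=\nu^1_{\mu^*}$. It has finite mean, hence finite entropy. Choose $0\leq\chi\leq1$ equal to one near $\phi^*$. By (\ref{crude}) and Lemma \ref{tight}, $\limsup E[(1-\chi(\phi))U(k)]\leq0$. So (\ref{energy}) with $\epsilon\to0$ gives
\[
\limsup EU(k)\leq\langle U\rangle_\nu+\mu^*\cdot(\rho-R(\mu^*)).
\]
The bracket in (\ref{split}) therefore has upper limit at most $\Ent(\nu)$.

Let $\pi$ be the conditional law of $\eta(0)$ given all sites outside $\Lambda\cup\{0\}$. Expand $\Ent(P^N_t)$ by the chain rule in the lexicographic order of $\{0,\dots,N-1\}^d$. For all but a fraction $O(\ell/N)$ of the sites $x$, no site of $x+\Lambda$ precedes $x$. Since conditioning reduces entropy,
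\[
N^{-d}\Ent(P_t^N)\geq(1-o(1))\,E\Ent(\pi).
\]
Fix $j\in\N^n$. In (\ref{swap}) take $F=1_{\{\eta(0)=j\}}G$, where $|G|\leq1$ depends only on the sites outside $\Lambda\cup\{0\}$. The second term of (\ref{swap}) is then $E[\phi_iF]$. Uniformity in $G$ and Step 3 give
\[
E\big|g_i(j+e_i)\pi(j+e_i)-\phi^*_i\pi(j)\big|\to0 .
\]
The random measures $\pi$ are tight, since $E\sum_j|j|\pi(j)=|\rho|$. Hence $\pi\to\nu$ in probability, and $\liminf E\Ent(\pi)\geq\Ent(\nu)$ by Fatou's lemma. By (\ref{split}), $h_N(t)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Relative entropy with respect to a product measure is superadditive. So the relative entropy of the marginals on a cube of side $b$ is at most $N^dh_N(t)/\lfloor N/b\rfloor^d$. Pinsker's inequality gives the first claim. The second follows because $P_t^N$ has density $\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{trap}}
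A particle of species 2 that keeps moving must pass the large piles of species 1. Passing a pile of size $k$ takes a time of order $\alpha(k)$, which is not integrable under $P$. The piles spread and interact with species 2, so we count crossings instead of following them. All estimates are for large $t$, uniformly in $N\geq t^7$.

\emph{Step 1: truncation.} Couple the process with the one started from $\min(\eta_1,t^{10})$, using common Poisson marks. At each site and for each species $i$, marks have unit intensity in (time, height) and carry a direction. A mark causes a jump if its height is at most $g_i$.

Let $A=t^3$ and $b=2\lceil t^6/2\rceil$. With probability $1-O(t^{-4})$ the initial states agree on $[-b,b]$. Call a site good if in both processes it never holds more than $A$ particles before time $t$. The mean number of visits to a site is $O(t)$. So with probability $1-O(t/A)$ at least half of the sites of $[1,b]$ are good, and likewise for $[-b,-1]$. For a discrepancy to reach the origin, the sites of one of these intervals must fire in succession, and the good ones at heights at most $A$. Given $b/2$ sites, the probability of such marks is at most $(2At)^{b/2}/(b/2)!$, and there are at most $2^{b+1}$ choices of sites. Hence the two processes agree at the origin up to time $t$ with probability $1-O(t^{-2})$. The same argument for two tori, with $t$ fixed, $b\to\infty$ and then $A\to\infty$, shows that $P_t$ is unique. From now on $E$ refers to the truncated process.

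\emph{Step 2: marked particles.} Mark the particles of species 1 that start in piles of size between $t^{0.55}$ and $t^{0.56}$. Let $\zeta(x)$ count them. Their density is $\bar\zeta\geq c(\log t)^{-1/4}$. The marked process is a three-species zero-range process with weight $w(k)\binom{k_1}\zeta$ and the same $g_2$. Initially $E\log(\eta_1(0)!)\leq C\log t$. So Lemma \ref{prod}, applied to this process, gives $\int_0^tD_N(s)\,ds\leq C\log t$.

Let $K_l(x)=l^{-1}(1-|x|/l)_+$, $\ell=\lceil t^{0.35}\rceil$ and $\ell'=\lceil t^{0.6}\rceil$. Every particle follows its random walk path at rate at most one. So, outside an event whose probability is smaller than any power of $t$, no particle from beyond distance $t^2$ reaches $[-t,t]$, and the marked particles from within that distance move at most $t^{0.51}$. The mean number of marked piles within distance $2t^{0.51}$ of the origin is $O(t^{-0.04})$. At time zero, $K_{\ell'}*\zeta(0)$ is a sum of independent terms bounded by $t^{-0.04}$. By Bernstein's inequality, outside a similarly small event we have at all times $s\leq t$
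\begin{equation}\label{wop}
\sum_{|x|\leq\ell}\zeta(x)\leq t^{0.57},\qquad\sum_{|x|\leq\ell'}\zeta(x)\leq C\ell',\qquad|K_{\ell'}*\zeta(0)-\bar\zeta|\leq t^{-0.01}.
\end{equation}
Also, $\zeta(0)>0$ has probability $O(t^{-0.04})$. Every moment of $|\eta(0)|$ is polynomially bounded in $t$, so the exceptional events are negligible in the expectations below.

\emph{Step 3: crossings.} Put $G(y)=\sum_{x<y}(K_\ell-K_{\ell'})(x)$. It is bounded by one and supported in $[-\ell',\ell']$. Let $\Gamma(s)=E[\eta_2(0)\,G*\zeta(0)]$ at time $s$. By (\ref{wop}) and $E\eta_2(0)=1$, we have $|\Gamma|\leq C\ell'$. Write $g_2(x)=g_2(\eta(x))\leq1$. Jumps of species 2 contribute
\[
E\big[g_2(0)\,(K_\ell-K_{\ell'})*\zeta(0)\big]
\]
to $\Gamma'(s)$. The symmetric jumps of marked particles involve second differences of $G$, and contribute $O(t^{0.57}\ell^{-2}+1/\ell')=O(t^{-0.13})$. With $J=t^{-1}\int_0^tEg_2(0)\,ds$ we obtain
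\begin{equation}\label{cross}
\bar\zeta J=\frac1t\int_0^tE\big[g_2(0)\,K_\ell*\zeta(0)\big]ds+O(t^{-0.01}).
\end{equation}

\emph{Step 4: localization.} Let $F=\zeta1_{\{\zeta\geq t^{0.01}\}}$. Since $E(\zeta-F)(0)=O(t^{-0.03})$, we may replace $\zeta$ by $F$ on the right of (\ref{cross}). Summation by parts and translation invariance give
\[
E\big[g_2(0)(K_\ell*F-F)(0)\big]=E\big[(g_2(0)-g_2(1))V\big],
\]
where $V$ is a linear combination of the $F(x)$, $|x|\leq\ell$, with coefficients in $[-1,1]$. By (\ref{wop}), $EV^2\leq Ct^{0.57}\ell\leq Ct^{0.92}$. As $V$ does not depend on $\eta_2$, the right side equals $\sum_\xi V(\xi)(a^i_0-a^i_1)(\xi)$ with $i=2$. Its modulus is at most $2(D_N(s)EV^2)^{1/2}$, whose time average is $O(t^{-0.04}\sqrt{\log t})$. Finally,
\[
g_2(0)F(0)\leq\eta_2(0)\sup_{k\geq t^{0.01}}\frac k{\alpha(k)}\leq C\eta_2(0)(\log t)^{-1/2}.
\]
So (\ref{cross}) yields $J\leq C(\log t)^{-1/4}$. For every $K$, the probability of $\eta_2(0)\geq1$ is at most $(1+\alpha(K))Eg_2(0)+\rho_1/K$. Average over time, use Step 1, and let $N$, $t$ and $K$ tend to infinity in this order.\qed

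\subsection{Proof of Theorem \ref{seg}}
Here $\eta$ denotes the carrier configuration, and $\Xi(x)$ is the number of red minus the number of blue tokens at $x$. Put
\[
B_aF(x,t)=\partial_tF(x,t)+\sum_{|y|=1}p_a(y)\big(F(x+y,t)-F(x,t)\big).
\]
Then $B_ax=v_a$ and $\sum_aB_a=3(\partial_t+\Delta)$, where $\Delta$ is the lattice Laplacian. The carriers are independent random walks. If they start as a Poisson field they remain one, with intensities $\rho_a(x,t)$ solving the forward equations of the walks. We write $\av$ for the average over $x\in\T_N$.

We first reduce the problem to a linear equation, by an estimate in the spirit of \cite{kv}.

\begin{lemma}\label{token}
Let the carriers on $\T_N$ be Poisson with intensities in $[1/2,3/2]$. Let $2\leq T\leq N^2$ and $0\leq t_1\leq t_2\leq t_1+2T$. If $F$ is $C^1$ in time, then $\av E[\Xi_tF(\cdot,t)]$ changes between $t_1$ and $t_2$ by at most
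\[
\int_{t_1}^{t_2}\av\Big|\sum_a\rho_aB_aF\Big|\,dt+C\sqrt{T\log T}\ \max_a\sup_{t_1\leq t\leq t_2}\big(\av|B_aF|^2\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
The position of one token together with the carrier configuration forms a Markov chain $z=(x,\eta)$, with rates $r(z,z')$ say. Both
\[
m_t(z)=N^{-2}E\big[|\eta_t(x)|;\eta_t=\eta\big]\quad\text{and}\quad u_t(z)=N^{-2}E\big[\Xi_t(x);\eta_t=\eta\big]
\]
solve its forward equation. So $\Theta=u/m\in[-1,1]$ satisfies
\[
-\frac d{dt}\sum_zm\Theta^2=\sum_{z,z'}m(z)r(z,z')\big(\Theta(z')-\Theta(z)\big)^2=:\cD(t),
\]
and $\int_0^\infty\cD\leq9/2$. We use the Poisson identity $E[\eta_a(x)G(\eta)]=\rho_a(x)EG(\eta+\delta_x^a)$. With $A_a(x)=E\,\Theta(x,\eta+\delta^a_x)$ it gives
\[
\frac d{dt}\av E[\Xi F]=\av\sum_a\rho_aA_aB_aF .
\]
Write $A_a=A_3+(A_a-A_3)$. Since $|A_3|\leq1$, the lemma follows by Cauchy--Schwarz from
\begin{equation}\label{types}
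\av(A_a-A_b)^2\leq C\big(\cD+1/T\big)\log T .
\end{equation}

To prove (\ref{types}) put $h_x^{ab}(y)=E\,\Theta(x,\eta+\delta_x^a+\delta_y^b)-A_a(x)$, so that $A_a(x)-A_b(x)=h_x^{ba}(x)-h_x^{ab}(x)$. The number $\rho_b(y)h_x^{ab}(y)$ is the covariance of $\Theta(x,\eta+\delta_x^a)$ and $\eta_b(y)$. Hence $\sum_yh_x^{ab}(y)^2\leq2$ by Bessel's inequality. Now keep in $\cD$ only the jumps of a carrier of type $b$ from $y$ to $y'$ that leave the token behind. They have weight $N^{-2}P(\eta_t=\eta)\,\eta_b(y)(|\eta(x)|-1_{\{x=y\}})p_b(y'-y)$. Two uses of the Poisson identity, and Jensen's inequality, give
\[
\av\sum_{|y-y'|=1}\big(h_x^{ab}(y)-h_x^{ab}(y')\big)^2\leq C\cD .
\]
On the two-dimensional torus the diagonal of $(1/T-\Delta)^{-1}$ is at most $C\log T$. So every function $h$ satisfies
\[
h(x)^2\leq C\log T\Big(T^{-1}\sum_yh(y)^2+\sum_{|y-y'|=1}\big(h(y)-h(y')\big)^2\Big).
\]
This gives (\ref{types}).
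\end{proof}

\paragraph{The shears.}
The construction has stages $m\geq n_0$, where $n_0$ will be large. (The letter $n$ now also denotes a stage.) Put
\[
T_m=8^m,\qquad\omega_m=4^{-m}=T_m^{-2/3},\qquad I_m=[T_m/4,2T_m],
\]
except that $I_{n_0}=[0,2T_{n_0}]$. These intervals cover $[0,\infty)$. We write $T_m^{o(1)}$ for a factor bounded by $e^{C\sqrt m}$. No constant depends on $n_0$. In stage $m$ let $(i,j)=(1,2)$ if $m$ is even and $(i,j)=(2,1)$ if $m$ is odd.

The profile of the $m$-th shear is
\[
S_m(y)=2\sum_{l=1}^{m^4}\frac{(-1)^{l+1}}l\sin\big(l(\omega_m-\omega_{m+2})y\big).
\]
This is a partial Fourier sum of a sawtooth. It is bounded uniformly in $m$. By Parseval's identity its distance from $(\omega_m-\omega_{m+2})y$ modulo $2\pi$ has mean $O(m^{-2})$ over a period.

The shear is switched on by the probability density on $[0,\infty)$
\[
\sigma_m(t)=\sum_{u=M}^{2M}b_ue^{-ut/T_m}\ \propto\ \big(e^{-t/T_m}-e^{-2t/T_m}\big)^M,\qquad M=\lceil\sqrt m\,\rceil .
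\]
The normalizing constant is a beta integral, at least $cT_m4^{-M}/M$. Also $4z(1-z)<0.7$ for $z\notin[e^{-2},e^{-1/4}]$. Hence
\begin{equation}\label{timing}
|b_u|\leq T_m^{-1+o(1)},\qquad\sigma_m(t)\leq Ce^{-c\sqrt m}\,T_m^{-1}e^{-t/T_m}\ \text{ for }t\notin I_m .
\end{equation}
During $I_m$ the colour pattern will be a function of the phase
\[
\Phi_m(x,t)=\omega_{m+1}x_i+\omega_mx_j-S_m(x_j)\int_0^t\sigma_m(t')\,dt' .
\]
Thus stage $m$ replaces the wave number $\omega_m$ by $\omega_{m+2}$. Since $\omega_m-\omega_{m+2}$ is an irrational multiple of $\pi$, equidistribution and (\ref{timing}) give
\begin{equation}\label{match}
\av\operatorname{dist}\big((\Phi_m-\Phi_{m+1})(x,2T_m),\,2\pi\Z\big)\leq Cm^{-2}
\end{equation}
for averages over all sufficiently large squares.

\paragraph{The waves.}
For $M\leq u\leq2M$ put $q_u=(u/4T_m)^{1/2}$. Let
\[
s=x_1+x_2,\qquad\theta_m=T_m^{-0.51},\qquad\chi_m(s)=\big(\cos\theta_ms\big)^{m^{20}} .
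\]
The mean $\langle\chi_m^2\rangle$ over a period is at least $cm^{-10}$. Let $V_m$ be the primitive of $S_m/\omega_{m+1}$ with mean zero. Define $\xi^m=(\xi_1^m,\xi_2^m)$ at time zero by
\begin{equation}\label{waves}
\begin{aligned}
\xi^m_i(x,0)&=2\,T_m^{1/12}\langle\chi_m^2\rangle^{-1}\,\chi_m(s)\,V_m(x_j)\sum_ub_u\cos(q_us),\\
\xi^m_j(x,0)&=T_m^{-1/12}\,\chi_m(s)\sum_uq_u^{-1}\sin(q_us).
\end{aligned}
\end{equation}
Let $\xi_a^m$ evolve by the forward equation of type $a$. It is then a finite linear combination of plane waves
\[
\exp\big(\mathrm i\kappa\cdot x-(\gamma+\mathrm i\sin\kappa_a)t\big),\qquad\gamma=4-2\cos\kappa_1-2\cos\kappa_2 .
\]
We call $q=\kappa_a$ the \emph{frequency} of such a wave. It has the form $\pm q_u+r\theta_m$ with an integer $|r|\leq m^{20}$. The other component of $\kappa$ is $q+e$. For $\xi_j^m$ we have $e=0$. For $\xi^m_i$, $e$ is a wave number of $V_m$, so $cT_m^{-2/3}\leq|e|\leq T_m^{-2/3+o(1)}$. For large $n_0$ the ranges of the $q_u$ of different stages are disjoint, and $m^{20}\theta_m$ is much smaller than their spacing. So a frequency determines $m$, $u$, $r$ and the sign, and distinct frequencies of stages up to $m$ differ by at least $\theta_m$.

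Set $f_a^m=-3(\partial_t+\Delta)\xi_a^m$ for $a=1,2$. This solves the same forward equation as $\xi^m_a$. On a plane wave of $\xi_a^m$, for $b=1,2$,
\begin{equation}\label{mult}
-3(\partial_t+\Delta)\ \text{ acts as }\ 6\gamma+3\mathrm i\sin\kappa_a,\qquad B_b\ \text{ acts as }\ -2\gamma+\mathrm i(\sin\kappa_b-\sin\kappa_a).
\end{equation}
Let $\|\cdot\|$ denote the sum of the moduli of the plane wave terms at time $t$. Since $T_m^{-1}\leq\gamma\leq T_m^{-1+o(1)}$, we get from (\ref{timing}), (\ref{waves}) and (\ref{mult})
\begin{equation}\label{sizes}
\begin{aligned}
&\|\xi^m\|\leq T_m^{5/12+o(1)}e^{-t/T_m},\qquad\|B_b\xi^m\|\leq T_m^{-1/4+o(1)}e^{-t/T_m}\quad(b=1,2),\\
&\|f^m\|+\|\nabla\xi^m\|+\|\partial_t\xi^m\|\leq T_m^{-1/12+o(1)}e^{-t/T_m}.
\end{aligned}
\end{equation}
We choose the carrier intensities
\[
\rho_a=1+\sum_{m\geq n_0}f_a^m\quad(a=1,2),\qquad\rho_3=1 .
\]
For large $n_0$ we have $|\rho_1-1|+|\rho_2-1|\leq1/2$. The next lemma shows that, up to a change of coordinates, these waves produce the desired shears.

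\begin{lemma}\label{drift}
Let $n\geq n_0$ and $T=T_n$, and let $i,j$ belong to stage $n$. There is a map $Y:\Z^2\times I_n\to\R^2$, smooth in time, such that:
\begin{itemize}
\item[(a)] $\partial_tY$ and the nearest-neighbour increments of $Y$ are bounded by $C$;
\item[(b)] at each time, $|Y-x|\leq T^{0.44}$ except on a fraction $Cn^{-8}$ of any sufficiently large square;
\item[(c)] $\sum_a\rho_aB_aY=3\,\sigma_n(t)\,\omega_{n+1}^{-1}S_n(x_j)\,e_i+O\big(e^{-c\sqrt n}\,T^{-1/3}\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $t\in I_n$ and fixed $\beta>0$ we have
\begin{equation}\label{sum}
\sum_{m\geq n_0}T_m^{-\beta+o(1)}e^{-t/T_m}\leq T^{-\beta+o(1)} .
\end{equation}
Let $\xi$ and $f$ be the sums of $\xi^m$ and $f^m$ over $m\leq5n$. The terms $\sum_{a\leq2}f_av_a$ and $3(\partial_t+\Delta)\xi$ cancel by definition of $f$. Therefore
\[
\sum_a\rho_aB_a(x+\xi)=\sum_{a=1,2}f_aB_a\xi+O(T^{-5/12+o(1)}),
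\]
where the error comes from the stages beyond $5n$. Expand the sum on the right into products of two plane waves, with frequencies $q$ and $q'$. By (\ref{sizes}) and (\ref{sum}) their total size is at most $T^{-1/3+o(1)}$. The products involving a stage beyond $1.01n$ have total size $O(T^{-1/3-c})$. We divide the others into two classes.

\emph{Products with $q+q'\neq0$.} On these, $\partial_t+\Delta$ acts as a number whose imaginary part has modulus $|\sin q+\sin q'|\geq cT^{-0.52}$. Dividing term by term, we find $Z$ such that $-3(\partial_t+\Delta)Z$ is their sum. A derivative of a wave of stage $m$ gives a factor $T_m^{-1/2+o(1)}$. So (\ref{sum}) yields
\[
\|Z\|\leq T^{0.19},\qquad\|\nabla Z\|+\|\partial_tZ\|\leq T^{-0.31}.
\]
Define $Y=x+\xi+Z$. Then (a) holds. Adding $Z$ cancels this class of products and creates the error $\sum_a(\rho_a-1)B_aZ=O(T^{-0.39})$.

\emph{Products with $q+q'=0$.} Both factors come from the same stage $m$ and have the same $u$. For the moment let $i,j$ belong to stage $m$. By (\ref{mult}), the multiplier of $B_a$ is $-2\gamma$ in every term except $f_j^mB_j\xi_i^m$. The other terms thus have size at most $T_m^{-2/3+o(1)}e^{-t/T_m}$. In $f_j^mB_j\xi^m_i$ we make three replacements, each with relative error at most $T_m^{-0.01+o(1)}$:
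\begin{itemize}
\item the multiplier defining $f_j^m$ becomes $\pm3\mathrm iq_u$;
\item the multiplier of $B_j$ becomes $\mathrm ie$;
\item the sum of the two decay rates becomes $4q_u^2=u/T_m$.
\end{itemize}
The total error is at most $T_m^{-1/3-0.01+o(1)}e^{-t/T_m}$. The oscillations in time cancel exactly. What remains is the mean over $s$, at fixed $x_j$, of
\[
\sum_u3\chi_m(s)\cos(q_us)\cdot2\langle\chi_m^2\rangle^{-1}\chi_m(s)V_m'(x_j)b_u\cos(q_us)\,e^{-ut/T_m}.
\]
This mean equals $3\sigma_m(t)S_m(x_j)/\omega_{m+1}$. By (\ref{timing}), the stages $m\neq n$ contribute $O(e^{-c\sqrt n}T^{-1/3})$ in total. This proves (c).

For (b), the stages $m\leq1.01n$ contribute at most $T^{0.43}$ to $\xi$. For the later ones we use that $\chi_m$ is small at most points. Comparing plane waves,
\[
|\xi_a^m(x,t)-\xi^m_a(x-te_a,0)|\leq t\,T_m^{-7/12+o(1)},
\]
and the sum of these errors over $m>n$ is at most $T^{0.43}$. The function $\xi_a^m(x-te_a,0)$ contains the factor $\chi_m(s-t)$. This factor is at most $e^{-m^2}$ in modulus unless $\theta_m(s-t)$ is within $2m^{-9}$ of $\pi\Z$, which happens on a fraction $O(m^{-9})$ of a large square. Summing over $n<m\leq5n$ gives (b).
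\end{proof}

\begin{proof}[Proof of Theorem \ref{seg}]
Fix a smooth $2\pi$-periodic function $\psi$ with values in $[-1,1]$ and mean zero, such that $1-\psi^2$ has mean at most $\epsilon/20$. Constants may now depend on $\psi$. Place Poisson carriers with intensities $\rho_a(x,0)$. Colour each token at $x$ red, independently, with probability $(1+\psi(\Phi_{n_0}(x,0)))/2$.

This profile is uniformly almost periodic. The uniform closure of its translates is a compact group, on which the shifts act ergodically for Haar measure. Let $P$ be obtained by drawing a profile from Haar measure and filling the sites as above. Then $P$ is a factor of the product of an ergodic system and an i.i.d.\ field, so it is ergodic. The intensities are at most $3/2$, and both colours have density at least $5/4$.

It suffices to bound spatial averages for the original profile, restricted to a square of side $N$ and viewed as a torus, uniformly in the position of the square. At bounded times, the intensities on the torus differ from $\rho_a$ by $o(1)$ as $N\to\infty$, except within distance $\sqrt N$ of the boundary of the square. All test functions below are bounded, as are their time derivatives. So the boundary contributes $o(1)$ in Lemma \ref{token}, and we omit such terms.

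For $t\in I_n$ define the defect
\[
\mathsf d_n(t)=\av E\big[|\eta_t(x)|-\Xi_t(x)\psi(\Phi_n(x,t))\big].
\]
Then $\mathsf d_{n_0}(0)\leq\epsilon/4$. On $I_n$ take $F(x,t)=\psi(\Phi_n(Y(x,t),t))$. We have
\[
|\nabla\Phi_n|\leq Cn^4T^{-2/3},\qquad|\nabla^2\Phi_n|\leq T^{-4/3+o(1)},\qquad|\partial_t\Phi_n|\leq C\sigma_n\leq T^{-1+o(1)} .
\]
By (a), $|B_aF|\leq T^{-2/3+o(1)}$. So the second term in Lemma \ref{token} is at most $T^{-1/6+o(1)}$. For the first term use Taylor's formula, (a), (c), $\partial_i\Phi_n=\omega_{n+1}$ and $\sum_a\rho_a=3+O(T^{-c})$:
\begin{align*}
\sum_a\rho_aB_aF&=\psi'\,\Big(\partial_t\Phi_n\sum_a\rho_a+\nabla\Phi_n\cdot\sum_a\rho_aB_aY\Big)+O(T^{-4/3+o(1)})\\
&=3\psi'\,\sigma_n(t)\big(S_n(x_j)-S_n(Y_j)\big)+O\big(e^{-c\sqrt n}/T\big).
\end{align*}
By (b), both $\av|S_n(x_j)-S_n(Y_j)|$ and $\av|F-\psi(\Phi_n(x,t))|$ are $O(n^{-8})$. Since $\int\sigma_n=1$ and the number of tokens is conserved, Lemma \ref{token} shows that $\mathsf d_n$ varies by $O(n^{-8})$ on $I_n$. By (\ref{match}), $|\mathsf d_{n+1}-\mathsf d_n|\leq Cn^{-2}$ at time $2T_n$. Hence, for $n_0$ large,
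\[
\mathsf d_n(t)\leq\epsilon/4+C\sum_{m\geq n_0}m^{-2}\leq\epsilon/2\quad\text{for all }n\geq n_0,\ t\in I_n .
\]

A red token at $x$ contributes $1-\psi(\Phi_n(x,t))\geq0$ to the defect, and a blue one contributes $1+\psi(\Phi_n(x,t))\geq0$. Let $|y|\leq1+t^{3/5}$. Since $t\leq2T$ and $3/5<2/3$, the values of $\psi\circ\Phi_n$ at $x$ and $x+y$ differ by at most one if $n_0$ is large. So a red token at $x$ and a blue token at $x+y$ together contribute at least one. The probability of this event, averaged over $x$, is at most $2\mathsf d_n(t)\leq\epsilon$.
\end{proof}

\section{Connection to condensing models}

\subsection{Examples}
For one species, $U(k)=U(0)+\sum_{j\leq k}\log g(j)$. If $g$ has a finite positive limit or is non-decreasing, then $U(k)\leq k\log g(k)+o(k)$ and (\ref{euler}) holds. For the rates $g(k)=1+b/k$ of \cite{evans} with $b>2$, the limit in Corollary \ref{cor} has density $\min(\rho,1/(b-2))$.

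The species-blind process \cite{dsz} built from such a $g$ has rates $g_i(k)=g(|k|)k_i/|k|$. Its weight is the one-species weight times a multinomial coefficient. Condition (\ref{euler}) follows from
\[
\frac{|k|!}{\prod_ik_i!}\prod_i\big(k_i/|k|\big)^{k_i}\geq(1+|k|)^{-n}.
\]

Now let $b>0$ and $w_0(k_1)=\prod_{j\leq k_1}(1+b/j)^{-1}$. The model of Evans and Hanney \cite{eh} has bounded rates and weight
\[
w(k)=w_0(k_1)\Big(\frac{k_1+1}{k_1+2}\Big)^{k_2}.
\]
Here $U(k)=k_2\log g_2(k)+O(\log|k|)$. Moreover $k_1\log(g_1+\epsilon)\geq-C_\epsilon\sqrt{|k|}$. This is clear for $k_1\leq\sqrt{|k|}$, and otherwise follows from $g_1\geq(1-(k_1+1)^{-2})^{k_2}$. So (\ref{euler}) holds. With symmetric jumps, the phase diagrams computed in \cite{eh,g} therefore give the long-time limit from every ergodic law with finite positive densities.

In the second example of \cite{g} the domain of $p$ has a curved boundary. The weight is
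\[
w(k)=w_0(k_1)(k_1+1)^{k_2}/k_2!\,.
\]
Stirling's formula gives $U(k)=k_2\log g_2(k)-k_2+O(\log|k|)$, and $k_1\log g_1(k)\geq-k_2$. So (\ref{euler}) holds again. For $b>2$ and $\rho_1>1/(b-2)$, the background density computed in \cite{g} is
\[
R_c(\rho)=\Big(\frac1{b-2},\ \frac{b-1}{b-2}\,\frac{\rho_2}{1+\rho_1}\Big).
\]
There is a continuum of critical measures in this model, and Theorem \ref{main} identifies the one that the dynamics selects.

\subsection{Further remarks}
The two counterexamples have different limitations. Theorem \ref{trap} concerns an ordinary two-species process, but its initial law has infinite specific relative entropy. Its weight decays faster than exponentially in $k_1$, as the last example does in $k_2$. It is therefore not covered by the radial tail condition of \cite{g}, which is used there to treat condensed phases. Theorem \ref{seg} has light tails and finite entropy, but it uses pair jumps and a finely tuned initial law.

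We do not decide whether (\ref{conj}) holds for driven processes with single jumps when the initial entropy is finite. Theorem \ref{seg} shows that a proof would need more than product equilibria, irreducibility and the decrease of entropy. Kernels with mean zero that are not symmetric are also not covered, since Lemmas \ref{hardy} and \ref{tight} use symmetry.

\section{Summary}
For symmetric multi-species zero-range processes with regular rates, the variational problem behind the equivalence of ensembles also determines the long-time limit, including the composition of the mass lost to the condensate. Entropy production becomes small enough to equilibrate both the background and the large piles over distances that the particles have not yet travelled. On those distances the initial densities are still conserved, and this identifies the limit.

With drift, mass travels farther than this equilibration length, and the conclusion can fail. Rare piles of one species can capture the other species, and weak waves can keep a system with product equilibria segregated forever.

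\end{document}
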